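\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tp}{\overset{{\rm P}}{\to}}
\newcommand{\toJ}{\overset{{\rm J_1}}{\Rightarrow}}
\newcommand{\toM}{\overset{{\rm M_1}}{\Rightarrow}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assertion}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{A short proof of a functional limit theorem for the maxima of perturbed random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $(\xi_k,\eta_k)$, $k\geq 1$, be independent copies of a random vector $(\xi,\eta)$ such that $(\xi,\eta^+)$ is regularly varying of index $\alpha\in(0,2)$. A theorem of Iksanov, Pilipenko and Samoilenko (2017) identifies the scaling limit of $\max_{0\leq k\leq [n\cdot]}(\xi_1+\ldots+\xi_k+\eta_{k+1})$ in the $M_1$-topology and gives a condition for convergence in the $J_1$-topology. We give a short proof of both assertions under the original assumptions. The perturbations are recorded as the jumps of the sums of their squared positive parts, which produces an ordinary random walk in the plane. The maxima interlace with a $J_1$-continuous functional of this walk, and two elementary inequalities then yield the two modes of convergence. No convergence of point processes is used.
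\end{abstract}

\noindent Key words: functional limit theorem; $J_1$-topology; L\'evy process; $M_1$-topology; perturbed random walk

\section{Introduction and results}

Let $(\xi,\eta)$ be a random vector in $\mr^2$, whose components may depend on each other in any way, and let $(\xi_k,\eta_k)_{k\in\mn}$ be independent copies of it. Write $S_0:=0$ and $S_k:=\xi_1+\ldots+\xi_k$ for $k\in\mn$. The sequence $(S_k+\eta_{k+1})_{k\geq 0}$ is known as a {\it perturbed random walk}, and this note is about its running maximum
$$R_m:=\max_{0\leq k\leq m}\,(S_k+\eta_{k+1}),\quad m\in\mn_0:=\mn\cup\{0\}.$$
The book \cite{Iksanov:2016} is the general reference on such sequences. Among later works with limit theorems for their maxima and first passage times are \cite{BBMS:2023, Iksanov+Kondratenko:2025}.

The behavior of $R_m$ is most delicate when the walk and the perturbations are both visible in the limit. For walks attracted to a Brownian motion this regime was settled in \cite{Iksanov+Pilipenko:2014}; see also \cite{Wang:2014} for a fractional Brownian limit and independent perturbations. Walks attracted to a stable process with jumps are the subject of the paper \cite{IPS:2017} by Iksanov, Pilipenko and Samoilenko. Our purpose is to give a simpler proof of their main theorem.

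Let $D$ and $D_2$ be the spaces of c\`adl\`ag functions on $[0,\infty)$ with values in $\mr$ and $\mr^2$, respectively. The arrows $\toJ$ and $\toM$ stand for weak convergence in the Skorokhod $J_1$- and $M_1$-topologies, see \cite{Whitt:2002}. On $D_2$, the $J_1$-topology uses a single time change for both coordinates. Convergence in probability is denoted by $\tp$, the integer part of $x$ by $[x]$, and $x^+:=x\vee 0$.

The standing assumptions are those of \cite{IPS:2017}. There are $\alpha\in(0,2)$, a slowly varying function $\ell$ and $c_1,c_2\geq 0$ with $c_1+c_2=1$ such that, as $r\to\infty$,
\begin{equation}\label{tails}
\mmp\{|\xi|>r\}\sim r^{-\alpha}\ell(r),\quad
\frac{\mmp\{\xi>r\}}{\mmp\{|\xi|>r\}}\to c_1,\quad
\frac{\mmp\{\xi<-r\}}{\mmp\{|\xi|>r\}}\to c_2.
\end{equation}
In addition, $\xi$ has mean zero if $\alpha>1$ and is symmetric if $\alpha=1$. Fix a positive function $a$ with $r\mmp\{|\xi|>a(r)\}\to 1$ as $r\to\infty$. Then $a(n)\to\infty$ and, as is classical \cite{Skorokhod:1957},
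\begin{equation}\label{skor}
X_n:=\frac{S_{[n\cdot]}}{a(n)}~\toJ~\mathcal{S}_\alpha,\quad n\to\infty.
\end{equation}
Here $\mathcal{S}_\alpha$ is an $\alpha$-stable L\'evy process. It satisfies $\me e^{\ii u\mathcal{S}_\alpha(1)}=e^{\psi(u)}$, where
$$\psi(u)=\ii bu+\int\big(e^{\ii ux}-1-\ii ux\ind_{\{|x|\leq 1\}}\big)\,\nu^\ast(\dd x),\quad u\in\mr,$$
$b$ is a real constant, $\nu^\ast((r,\infty))=c_1r^{-\alpha}$ and $\nu^\ast((-\infty,-r))=c_2r^{-\alpha}$ for $r>0$.

Let $E:=([-\infty,\infty]\times[0,\infty])\setminus\{(0,0)\}$, with generic point $(x,y)$. An empty supremum is understood as $0$. The following is Theorem 1.1 of \cite{IPS:2017}.

\begin{thm}\label{main}
In addition to the standing assumptions, let $\mmp\{\eta>r\}\sim c\,\mmp\{|\xi|>r\}$ as $r\to\infty$, where $c>0$, and let
\begin{equation}\label{princ}
\nu_r:=r\,\mmp\Big\{\frac{(\xi,\eta^+)}{a(r)}\in\cdot\Big\}~\to~\nu,\quad r\to\infty,
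\end{equation}
vaguely on $E$. Denote by $(\theta_k,i_k,j_k)$ the atoms of a Poisson random measure on $[0,\infty)\times E$ with intensity $\dd t\times\nu$, and by $\mathcal{S}^\ast_\alpha$ the copy of $\mathcal{S}_\alpha$ obtained from the points $(\theta_k,i_k)$ by the L\'evy--It\^o construction. Then
\begin{equation}\label{limit}
\frac{R_{[n\cdot]}}{a(n)}~\toM~Z(\cdot):=\sup_{0\leq s\leq\cdot}\mathcal{S}^\ast_\alpha(s)\vee\sup_{\theta_k\leq\cdot}\big(\mathcal{S}^\ast_\alpha(\theta_k-)+j_k\big),\quad n\to\infty.
\end{equation}
If, moreover,
\begin{equation}\label{degen}
\nu\{(x,y):0<y<x\}=0,
\end{equation}
then $\toM$ can be replaced by $\toJ$ in \eqref{limit}.
\end{thm}

Three remarks concern the limit, the method and the role of negative perturbations.

\begin{rem}\label{marg}
The tail assumptions and \eqref{princ} give, for $r>0$,
$$\nu\{x>r\}=c_1r^{-\alpha},\quad \nu\{x<-r\}=c_2r^{-\alpha},\quad \nu\{y>r\}=cr^{-\alpha}.$$
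Thus $\nu$ charges neither the lines $\{y=r\}$ nor the set of points with an infinite coordinate, and its first marginal is $\nu^\ast$ away from zero. The L\'evy--It\^o construction reads
\begin{equation}\label{ito}
\mathcal{S}^\ast_\alpha(t)=bt+\lim_{\delta\to 0+}\Big(\sum_{\theta_k\leq t}i_k\ind_{\{|i_k|>\delta\}}-t\int_{\{\delta<|x|\leq 1\}}x\,\nu^\ast(\dd x)\Big).
\end{equation}
\end{rem}

\begin{rem}
The proof in \cite{IPS:2017} starts from the joint convergence of $X_n$ and a marked point process, and passes to almost surely convergent versions. It then discards the small perturbations and matches the remaining atoms one by one. For the $J_1$-assertion it examines three kinds of jumps of the limit. None of these steps occurs below.

We use two observations instead. First, since $\alpha<2$, the partial sums of $(\eta_k^+)^2$ have a scaling limit without centering, and their jumps retain every $\eta_k^+$. This makes $Z$ the image of a planar L\'evy process under a map which is continuous everywhere. Second, the image of the corresponding planar random walk interlaces with the maxima of $S_k+\eta_{k+1}^+$. The two gaps in this interlacing, estimated in \eqref{gaps}, account for the $M_1$-convergence and for condition \eqref{degen}.

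The first observation combines familiar devices. Reading extremes off the jumps of a process with independent increments is classical, see for instance \cite{Resnick+Rubinovitch:1973}. Joint limits of sums and sums of squares were found by characteristic functions in \cite{LMRS:1973}, and \cite{MMW:2023} uses transforms in place of point processes for sums, maxima and norms. In \cite{Delaporte:2013}, marks on the jumps of a L\'evy process are carried by the second coordinate of a bivariate L\'evy process.
\end{rem}

\begin{rem}
Nothing is assumed about the left tail of $\eta$, and negative perturbations cannot be discarded by a purely pathwise argument. Indeed, the deterministic Theorem 2.1 in the arXiv version of \cite{IPS:2017} needs a further hypothesis for this reason. An array with all increments equal to $0$ and all perturbations equal to $-1$ meets its conditions and has maximum $-1$, whereas the asserted limit is $0$. Lemma \ref{neg} below supplies the required probabilistic step, so Theorem \ref{main} stands as stated.
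\end{rem}

\section{Proof of Theorem \ref{main}}

For $(f,q)\in D_2$, with the conventions $f(0-):=f(0)$ and $q(0-):=q(0)$, define
$$\Phi(f,q)(t):=\sup_{0\leq s\leq t}\Big(f(s)\vee\big(f(s-)+|q(s)-q(s-)|^{1/2}\big)\Big),\quad t\geq 0.$$
We begin with the deterministic part of the argument.

\begin{assertion}\label{cont}
The map $\Phi$ takes $D_2$ into $D$ and is continuous in the $J_1$-topologies.
\end{assertion}
\begin{proof}
The function $\Phi(f,q)$ is finite and nondecreasing. It is right-continuous because, as $s\downarrow t$, the expression under the supremum tends to $f(t)\leq\Phi(f,q)(t)$. If $\|\cdot\|_T$ is the supremum norm on $[0,T]$, then
$$\|\Phi(f,q)-\Phi(\tilde f,\tilde q)\|_T\leq\|f-\tilde f\|_T+(2\|q-\tilde q\|_T)^{1/2},$$
so $\Phi$ preserves locally uniform convergence. Now let $z_n\to z$ in $D_2$. This means that $\lambda_n\to{\rm id}$ and $z_n\circ\lambda_n\to z$ locally uniformly for some increasing homeomorphisms $\lambda_n$ of $[0,\infty)$. Hence $\Phi(z_n)\circ\lambda_n=\Phi(z_n\circ\lambda_n)\to\Phi(z)$ locally uniformly.
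\end{proof}

We shall need three textbook facts about weak convergence.

\begin{lemma}\label{known}
(a) Let $L$ be a L\'evy process in $\mr^2$ and, for each $n$, let $(\zeta_{n,k})_{k\in\mn}$ be i.i.d.\ vectors in $\mr^2$. If $\sum_{k=1}^n\zeta_{n,k}$ converges in distribution to $L(1)$, then $\sum_{k=1}^{[n\cdot]}\zeta_{n,k}\toJ L$ on $D_2$.

\noindent (b) Let $Y_n$ and $Y$ be nondecreasing random elements of $D$. If the finite-dimensional distributions of $Y_n$ converge to those of $Y$ along a dense set $K\subset[0,\infty)$ containing $0$, then $Y_n\toM Y$.

\noindent (c) Let $Y_n\toJ Y$ on $D$. Let $\sigma_n$ be nonnegative nondecreasing random elements of $D$, possibly dependent on $Y_n$, with $\sup_{t\geq 0}|\sigma_n(t)-t|\leq 1/n$. Then $Y_n\circ\sigma_n\toJ Y$.
\end{lemma}

Part (a) is Skorokhod's theorem on random walks, the same result that gives \eqref{skor}; see Theorem 16.14 in \cite{Kallenberg:2002}. In (b) one may take $K$ countable and apply the continuous mapping theorem: by Corollary 12.5.1 in \cite{Whitt:2002}, pointwise convergence on $K$ of nondecreasing functions in $D$ implies their $M_1$-convergence. Part (c) is the random time change theorem. It holds because composition is $J_1$-continuous at every pair whose inner function is continuous and strictly increasing (Theorem 3.1 in \cite{Whitt:1980}).

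From now on the hypotheses of Theorem \ref{main}, except \eqref{degen}, are in force. Put
$$Q_n(t):=\sum_{k=1}^{[nt]}\Big(\frac{\eta_k^+}{a(n)}\Big)^2,\qquad Q(t):=\sum_{\theta_k\leq t}j_k^2,\qquad t\geq 0.$$
Since $\alpha<2$, Remark \ref{marg} gives $\int(y^2\wedge 1)\,\dd\nu<\infty$, so that $Q$ is a.s.\ finite.

\begin{lemma}\label{plane}
As $n\to\infty$, $(X_n,Q_n)\toJ(\mathcal{S}^\ast_\alpha,Q)$ on $D_2$.
\end{lemma}
\begin{proof}
Fix $u,v\in\mr$ and set $h(x,y):=e^{\ii ux}(e^{\ii vy^2}-1)$, with $h:=0$ at points having an infinite coordinate. By \eqref{ito} and the exponential formula for Poisson random measures, $(\mathcal{S}^\ast_\alpha,Q)$ is a L\'evy process with
$$\me e^{\ii u\mathcal{S}^\ast_\alpha(1)+\ii vQ(1)}=\exp\Big(\psi(u)+\int h\,\dd\nu\Big).$$
On the other hand, with $\psi_n(u):=n(\me e^{\ii u\xi/a(n)}-1)$,
$$\me e^{\ii uX_n(1)+\ii vQ_n(1)}=\Big(1+\frac1n\Big(\psi_n(u)+\int h\,\dd\nu_n\Big)\Big)^n.$$
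Relation \eqref{skor} at time $1$ is equivalent to $\psi_n\to\psi$ (Theorem 1 in Section XVII.1 of \cite{Feller:1971}). By Lemma \ref{known}(a), it is therefore enough to show that $\int h\,\dd\nu_n\to\int h\,\dd\nu$.

Let $\varepsilon>0$. The function $h\ind_{\{y>\varepsilon\}}$ is bounded, has compact support in $E$ and is $\nu$-a.e.\ continuous by Remark \ref{marg}. Hence its integrals converge by \eqref{princ}. On $\{y\leq\varepsilon\}$ we use $|h|\leq|v|y^2$. Karamata's theorem gives
$$\int_{\{y\leq\varepsilon\}}y^2\,\dd\nu_n\leq\frac{2n}{a(n)^2}\int_0^{\varepsilon a(n)}r\,\mmp\{\eta>r\}\,\dd r~\to~\frac{2c\,\varepsilon^{2-\alpha}}{2-\alpha},\quad n\to\infty,$$
and this limit also bounds $\int_{\{y\leq\varepsilon\}}y^2\,\dd\nu$. Letting $\varepsilon\to 0$ finishes the proof.
\end{proof}

The next lemma allows us to replace $\eta_k$ with $\eta_k^+$. For $m\in\mn_0$, put
$$A_m:=\max_{0\leq k\leq m}S_k,\qquad U_m:=\max_{0\leq k\leq m}\,(S_k+\eta_{k+1}^+)=R_m\vee A_m.$$

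\begin{lemma}\label{neg}
For every $T>0$, $\max_{0\leq m\leq nT}(U_m-R_m)/a(n)\tp 0$ as $n\to\infty$.
\end{lemma}
\begin{proof}
Fix $\varepsilon>0$ and $N\in\mn$. Write $d:=\varepsilon a(n)$ and $\tau_l:=\inf\{k\in\mn_0:S_k\geq ld\}$ for $l\in\mn_0$. As $\eta_{k+1}$ is independent of the event $\{\tau_l=k\}$, we have
$$\mmp\{\tau_l<\infty,\ \eta_{\tau_l+1}<-d\}\leq\mmp\{\eta<-d\}.$$
Given $m$, take $l=[A_m/d]$. Then $\tau_l\leq m$, whence
$$R_m\geq S_{\tau_l}+\eta_{\tau_l+1}\geq A_m-d+\eta_{\tau_l+1}.$$
Thus $U_m-R_m=(A_m-R_m)^+$ can exceed $2d$ only if $\eta_{\tau_l+1}<-d$ for this $l$. It follows that
$$\mmp\Big\{\max_{0\leq m\leq nT}(U_m-R_m)>2\varepsilon a(n)\Big\}\leq\mmp\{A_{[nT]}\geq N\varepsilon a(n)\}+N\,\mmp\{\eta<-\varepsilon a(n)\}.$$
The sequence $(A_{[nT]}/a(n))$ is tight by \eqref{skor}. Let $n\to\infty$ and then $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
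An error which tends to zero in probability, uniformly on bounded intervals, does not affect weak convergence in either topology. By Lemma \ref{neg}, we may thus work with $U_{[n\cdot]}$ in place of $R_{[n\cdot]}$.

Set
$$W_m:=A_m\vee\max_{1\leq k\leq m}\,(S_{k-1}+\eta_k^+),\quad m\in\mn_0.$$
At time $k/n$ the process $X_n$ has left limit $S_{k-1}/a(n)$, and $Q_n$ jumps by $(\eta_k^+/a(n))^2$. Therefore $\Phi(X_n,Q_n)=W_{[n\cdot]}/a(n)$. Likewise $\Phi(\mathcal{S}^\ast_\alpha,Q)=Z$ a.s., because the $\theta_k$ are a.s.\ distinct and positive, and $Q$ jumps by $j_k^2$ at $\theta_k$ and is continuous elsewhere. Proposition \ref{cont} and Lemma \ref{plane} now give
\begin{equation}\label{W}
\frac{W_{[n\cdot]}}{a(n)}~\toJ~Z,\quad n\to\infty.
\end{equation}

Observe that $W_0,U_0,W_1,U_1,\ldots$ are the successive maxima of the sequence $S_0$, $S_0+\eta_1^+$, $S_1$, $S_1+\eta_2^+,\ldots$, that is,
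$$U_m=W_m\vee(S_m+\eta_{m+1}^+),\qquad W_{m+1}=U_m\vee(S_m+\xi_{m+1}).$$
Since $W_m\geq S_m$ and $U_m\geq S_m+\eta_{m+1}^+$, we obtain
\begin{equation}\label{gaps}
0\leq U_m-W_m\leq\eta_{m+1}^+,\qquad 0\leq W_{m+1}-U_m\leq(\xi_{m+1}-\eta_{m+1}^+)^+.
\end{equation}

\medskip
\noindent {\sc Convergence in the $M_1$-topology}. By \eqref{W}, the finite-dimensional distributions of $W_{[n\cdot]}/a(n)$ converge to those of $Z$ along the set of times at which $Z$ is a.s.\ continuous. This set contains $0$, and its complement is at most countable. For each fixed $t$, the first bound in \eqref{gaps} gives
$$0\leq\frac{U_{[nt]}-W_{[nt]}}{a(n)}\leq\frac{\eta^+_{[nt]+1}}{a(n)}~\tp~0.$$
So the nondecreasing processes $U_{[n\cdot]}/a(n)$ have the same finite-dimensional limits, and Lemma \ref{known}(b) yields \eqref{limit}.

\medskip
\noindent {\sc Convergence in the $J_1$-topology}. Assume \eqref{degen}. We round $U_m$ to the nearer of its two neighbors: put $\kappa(m):=m$ if $U_m-W_m\leq W_{m+1}-U_m$, and $\kappa(m):=m+1$ otherwise. The function $\sigma_n(t):=\kappa([nt])/n$ is nondecreasing, because $\kappa(m)\leq m+1\leq\kappa(m+1)$, and it satisfies $|\sigma_n(t)-t|\leq 1/n$. By \eqref{W} and Lemma \ref{known}(c),
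\begin{equation}\label{rounded}
\frac{W_{\kappa([n\cdot])}}{a(n)}~\toJ~Z,\quad n\to\infty.
\end{equation}
The rounding error $|U_m-W_{\kappa(m)}|$ is at most the smaller of the two bounds in \eqref{gaps}. Hence, for all $\varepsilon,T>0$,
$$\mmp\Big\{\max_{0\leq m\leq nT}|U_m-W_{\kappa(m)}|\geq\varepsilon a(n)\Big\}\leq(T+1)\,\nu_n(F_\varepsilon),$$
where $F_\varepsilon:=\{(x,y)\in E:y\geq\varepsilon,\ x\geq y+\varepsilon\}$. This set is compact in $E$, and $\nu(F_\varepsilon)=0$ by \eqref{degen} and Remark \ref{marg}. Thus $\nu_n(F_\varepsilon)\to 0$ by \eqref{princ}. Together with \eqref{rounded}, this shows that $U_{[n\cdot]}/a(n)\toJ Z$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBMS:2023} V. Bohdanskyi, V. Bohun, A. Marynych and I. Samoilenko, {\it Arithmetic properties of multiplicative integer-valued perturbed random walks}. arXiv:2310.05283.

\bibitem{Delaporte:2013} C. Delaporte, {\it L\'evy processes with marked jumps I: Limit theorems}. arXiv:1305.6245.

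\bibitem{Feller:1971} W. Feller, {\it An introduction to probability theory and its applications}, Vol.~II, 2nd edition. Wiley, 1971.

\bibitem{Iksanov:2016} A. Iksanov, {\it Renewal theory for perturbed random walks and similar processes}. Birkh\"auser, 2016.

\bibitem{Iksanov+Kondratenko:2025} A. Iksanov and O. Kondratenko, {\it Limit theorems for globally perturbed random walks}. arXiv:2501.02123.

\bibitem{Iksanov+Pilipenko:2014} A. Iksanov and A. Pilipenko, {\it On the maximum of a perturbed random walk}. Statist. Probab. Lett. {\bf 92} (2014), 168--172.

\bibitem{IPS:2017} A. Iksanov, A. Pilipenko and I. Samoilenko, {\it Functional limit theorems for the maxima of perturbed random walk and divergent perpetuities in the $M_1$-topology}. Extremes {\bf 20} (2017), 567--583; arXiv:1610.06312.

\bibitem{Kallenberg:2002} O. Kallenberg, {\it Foundations of modern probability}, 2nd edition. Springer, 2002.

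\bibitem{LMRS:1973} B.~F. Logan, C.~L. Mallows, S.~O. Rice and L.~A. Shepp, {\it Limit distributions of self-normalized sums}. Ann. Probab. {\bf 1} (1973), 788--809.

\bibitem{MMW:2023} M. Matsui, T. Mikosch and O. Wintenberger, {\it Self-normalized partial sums of heavy-tailed time series}. arXiv:2303.17221.

\bibitem{Resnick+Rubinovitch:1973} S.~I. Resnick and M. Rubinovitch, {\it The structure of extremal processes}. Adv. Appl. Probab. {\bf 5} (1973), 287--307.

\bibitem{Skorokhod:1957} A.~V. Skorokhod, {\it Limit theorems for stochastic processes with independent increments}. Teor. Veroyatnost. i Primenen. {\bf 2} (1957), 145--177.

\bibitem{Wang:2014} Y. Wang, {\it Convergence to the maximum process of a fractional Brownian motion with shot noise}. Statist. Probab. Lett. {\bf 90} (2014), 33--41.

\bibitem{Whitt:1980} W. Whitt, {\it Some useful functions for functional limit theorems}. Math. Oper. Res. {\bf 5} (1980), 67--85.

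\bibitem{Whitt:2002} W. Whitt, {\it Stochastic-process limits}. Springer, 2002.

\end{thebibliography}

\end{document}
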